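\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amsthm,amssymb,amsfonts}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}

\def\PP{\mathbb{P}}
\def\af{\mathfrak{a}}
\def\O{\mathcal{O}}
\def\I{\mathcal{I}}
\def\Q{\mathcal{Q}}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}

\title{On the Koszul property of generic subspace arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the coordinate ring of $m$ generic lines in $\PP^n$, $n\ge 3$, is Koszul if and only if $m\le (3n+7)^2/108$ and $(m,n)\ne(3,4)$. This closes the gap between the linear sufficient condition and the quadratic necessary condition of Rice. For generic disjoint linear spaces of dimension at most $d$, we locate the least $n$ for which the coordinate ring is Koszul up to an error $O(d)$.
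\end{abstract}

\maketitle

\section{Introduction}

A graded algebra is Koszul if its residue field has a linear free resolution. The notion goes back to Priddy \cite{Priddy}, and it is satisfied by many of the coordinate rings of classical projective geometry; see \cite{CDR,PP}. A Koszul algebra is defined by quadrics, but the property involves an infinite resolution, and deciding it can be hard even for very simple schemes.

This paper deals with the union of $m$ generic linear spaces in the complex projective space $\PP^n$. The case of points is understood. Kempf \cite{Kempf} showed that at most $2n$ points in linearly general position have a Koszul coordinate ring, and Polishchuk \cite{Polishchuk} gave a further criterion in terms of linear spans. Conca, Trung \& Valla \cite{CTV} proved that $m$ generic points have a Koszul coordinate ring if and only if $m\le 1+n+n^2/4$.

Rice \cite{Rice} took up the same problem for lines, where the coordinate ring is no longer Cohen--Macaulay. He proved that the ring is Koszul if $m$ is even and $m\le n-1$, or if $m$ is odd and $m\le n-2$. In the other direction, he deduced from the theorem of Hartshorne \& Hirschowitz \cite{HH} that it is not Koszul if
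\begin{equation}\label{eq:Rice}
m>\frac1{72}\left(3(n^2+10n+13)+\sqrt{3(n-1)^3(3n+5)}\right).
\end{equation}
He also settled all cases with $n\le 6$ or $m\le 6$. The range between roughly $n$ and $n^2/12$ lines remained open, starting with seven lines in $\PP^7$.

Our main result is a complete answer:

\begin{theorem}\label{thm:lines}
Let $n\ge3$. The coordinate ring of $m$ generic lines in $\PP^n$ is Koszul if and only if
$$m\le \frac{(3n+7)^2}{108}\qquad\text{and}\qquad (m,n)\neq(3,4).$$
\end{theorem}

The number $(3n+7)^2/108$ has the same integer part as the right-hand side of \eqref{eq:Rice}, and the exception $(3,4)$ appears in \cite{Rice}. Thus the ``only if'' part is Rice's, and the new statement is that his obstructions are the only ones.

In higher dimension we are not aware of an earlier general result. We prove:

\begin{theorem}\label{thm:spaces}
Let $X\subset\PP^n$ be the union of $m\ge2$ generic linear spaces of dimensions $d_1,\dots,d_m\le d$, let $R$ be its coordinate ring, and set $D=\sum_i\binom{d_i+2}{2}$.
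\begin{enumerate}[(i)]
\item If $n\ge 2\sqrt D+3d+1$, then $R$ is Koszul.
\item If the linear spaces are pairwise disjoint and $R$ is Koszul, then $n\ge 2\sqrt D-d/2-2$.
\end{enumerate}
\end{theorem}

In particular, for fixed $d$ the largest number of generic $d$-planes in $\PP^n$ with a Koszul coordinate ring is $n^2/(2(d+1)(d+2))+O(n)$. Unlike Theorem \ref{thm:lines}, this does not give the exact threshold.

Both proofs rest on the following elementary device.

\begin{theorem}\label{thm:fiber}
Let $R'\to Q\leftarrow R''$ be surjections of graded algebras such that $Q$ has a linear resolution over $R'$ and over $R''$. Then $R'$ and $R''$ have linear resolutions over the fiber product $R'\times_QR''$.
\end{theorem}

\noindent It extends the fact that a fiber product of Koszul algebras over the base field is Koszul \cite{BF}, and it corresponds under Koszul duality to an amalgamated free product. We use it to build an arrangement one variable at a time, by gluing a small scheme along its trace on a hyperplane. This is a version for infinite resolutions of the method of residual and trace schemes \cite{HH,Hirschowitz}. As in \cite{HH}, we degenerate pairs of skew lines to \emph{sundials}, that is, to incident lines with an embedded point. To reach the exact bound, almost all lines are placed in long chains, and the embedded points at the nodes are added in groups prescribed by a coloring.

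Notation is fixed in \S\ref{sec:conventions}, and \S\ref{sec:prelim} collects preliminaries. Theorem \ref{thm:fiber} and its geometric form are proved in \S\ref{sec:fiber}, Theorem \ref{thm:lines} in \S\ref{sec:lines}, and Theorem \ref{thm:spaces} in \S\ref{sec:spaces}.

\section{Conventions}\label{sec:conventions}

We work over $k=\mathbb C$. As in \cite{CTV,Rice}, an arrangement is \emph{generic} if the corresponding point of the product of Grassmannians lies on no proper subvariety defined over $\mathbb Q$. A \emph{very general} point of a variety is a point outside countably many proper subvarieties.

An algebra is a commutative graded $k$-algebra $R=\bigoplus_{\nu\ge0}R_\nu$ with $R_0=k$ and $\dim R_\nu<\infty$. We do not assume that it is generated in degree $1$. Modules are graded and vanish in negative degrees. We set
$$t_i^R(M)=\sup\{\nu:\ \Tor_i^R(M,k)_\nu\ne0\},$$
and call $M$ \emph{linear} if $t_i^R(M)\le i$ for all $i$. Thus $R$ is Koszul if $k$ is linear, and in that case $R$ is generated by $R_1$.

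Every scheme $A$ is projective and comes with a line bundle $\O_A(1)$, but with no chosen embedding. We write $H^0(A,\nu)$ for $H^0(\O_A(\nu))$ and put $s(A)=\dim H^0(A,1)$. For a linear map $\varphi:V\to H^0(A,1)$ we define the algebra
$$R(A,\varphi)=k\oplus V\oplus H^0(A,2)\oplus H^0(A,3)\oplus\cdots,$$
in which $V$ multiplies through $\varphi$. Its Hilbert function depends on $\dim V$ but not on $\varphi$. If $\varphi$ is surjective and $\dim V=w$, then up to isomorphism this algebra depends only on $A$ and $w$. We denote it by $k[A]_w$, and by $k[A]$ if $w=s(A)$. So $k[A]_w$ is $k[A]$ with $w-s(A)$ additional socle elements of degree $1$.

A \emph{tangent vector} is a copy of $\Spec k[\varepsilon]/(\varepsilon^2)$. The disjoint union of $m$ lines is denoted by $L_m$. A \emph{chain} of $y$ lines is the curve $C$ with
$$k[C]=k[x_0,\dots,x_y]/(x_ix_j:\ |i-j|\ge2).$$
It has $y-1$ nodes, and $s(C)=y+1$.

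\section{Preliminaries}\label{sec:prelim}

\subsection{Linear Modules}
The three lemmas below are standard; compare \cite{AE,CDR,CTV}. We state them in the form that we need.

\begin{lemma}\label{lem:change}
Let $R\to R'$ be a surjection of algebras and $M$ an $R'$-module.
\begin{enumerate}[(i)]
\item We have $t_h^R(M)\le\max_{p+q=h}\big(t_p^{R'}(M)+t_q^R(R')\big)$. In particular, if $M$ is linear over $R'$ and $R'$ is linear over $R$, then $M$ is linear over $R$.
\item If $t_q^R(R')\le q+1$ for all $q$ and $M$ is linear over $R$, then $M$ is linear over $R'$.
\end{enumerate}
\end{lemma}
\begin{proof}
The change of rings spectral sequence reads
$$E^2_{p,q}=\Tor_p^{R'}(M,k)\otimes_k\Tor_q^R(R',k)\ \Longrightarrow\ \Tor^R_{p+q}(M,k).$$
This gives (i). For (ii) we use induction on $p$. The differentials leaving $E_{p,0}$ land in subquotients of $E^2_{p-a,a-1}$ with $a\ge2$, and these vanish in degrees $>p$. So in degrees $>p$ the space $E^2_{p,0}=\Tor_p^{R'}(M,k)$ is a subquotient of $\Tor_p^R(M,k)$, hence zero.
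\end{proof}

The next lemma is the Koszul filtration argument of \cite{CTV}.

\begin{lemma}\label{lem:filtration}
Let $\Q$ be a set of quotient algebras of $R$. Suppose that for each $Q\in\Q$ the kernel of $R\to Q$ has a finite filtration with factors of the form $Q'(-1)$, $Q'\in\Q$. Then every $Q\in\Q$ is linear over $R$.
\end{lemma}
\begin{proof}
The number $t^R_{i+1}(Q)$ equals $t_i^R$ of the kernel, so it is at most $1+\sup_{Q'}t_i^R(Q')$. Now use induction on $i$.
\end{proof}

In particular, if $R$ is defined by quadratic monomials, then its quotient by any set of variables is linear. This applies to $k[C]_w$ whenever $C$ is a disjoint union of chains and projective spaces.

\begin{lemma}\label{lem:semicontinuity}
Consider a family of algebras $R_\lambda$ and $R_\lambda$-modules $M_\lambda$ over an irreducible variety, whose graded components form vector bundles and whose multiplications are bundle maps. If $M_\lambda$ is linear for one $\lambda$, then it is linear for very general $\lambda$.
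\end{lemma}
\begin{proof}
Each $\Tor_i^{R_\lambda}(M_\lambda,k)_\nu$ is the homology of the degree $\nu$ part of the bar complex, which is a finite complex of vector bundles. Its vanishing is an open condition.
\end{proof}

\subsection{Linear Pairs}

\begin{definition}\label{dfn:linear}
Let $\Gamma\subset A$ be a closed subscheme. We say that $\Gamma$ is \emph{$(r,w)$-linear in $A$} if there are vector spaces $V,W$ of dimensions $r,w$ and linear maps
$$\varphi:V\to H^0(A,1),\qquad \pi:V\to W,\qquad \psi:W\to H^0(\Gamma,1),$$
with $\psi$ surjective and $\psi\pi=\varphi|_\Gamma$, such that $k[\Gamma]_w=R(\Gamma,\psi)$ is a linear module over $R(A,\varphi)$. If $w=s(\Gamma)$ we say that $\Gamma$ is \emph{$r$-linear in $A$}.
\end{definition}

A linear module is generated in degree $0$, so the map $R(A,\varphi)\to k[\Gamma]_w$ is then surjective.

\begin{lemma}\label{lem:basic}
Suppose that $\Gamma$ is $(r,w)$-linear in $A$.
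\begin{enumerate}[(i)]
\item Every very general $\varphi$ can be used in Definition \ref{dfn:linear}. Hence one $\varphi$ serves for finitely many such subschemes at once.
\item Let $\Gamma$ be a disjoint union of projective spaces and $\Gamma'$ a union of some of its components. Then $\Gamma'$ is $(r,w')$-linear in $A$ whenever $0\le w'-s(\Gamma')\le w-s(\Gamma)$.
\item If $\Gamma$ and $A$ are disjoint unions of projective spaces, then a generic arrangement in $\PP^{r-1}$ with the same dimensions as $A$ has a Koszul coordinate ring.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Fix $\psi$. The pairs $(\varphi,\pi)$ with $\psi\pi=\varphi|_\Gamma$ form a vector space, which maps onto the space of all $\varphi$. Apply Lemma \ref{lem:semicontinuity}.

(ii) The algebra $k[\Gamma']_{w'}$ is a quotient of $k[\Gamma]_w$ by variables. Apply Lemma \ref{lem:change}(i).

(iii) The algebra $k[\Gamma]_w$ is Koszul, so $R(A,\varphi)$ is Koszul for very general $\varphi$ by Lemma \ref{lem:change}(i). In the monomial bases the bar complex is defined over $\mathbb Q$. Hence $R(A,\varphi)$ is Koszul as soon as the entries of $\varphi$ are algebraically independent over $\mathbb Q$. Every generic arrangement is the image of $A$ under such a $\varphi$, and its coordinate ring is the image of $\Sym V$ in $k[A]$. If $r\le s(A)$, then $\varphi$ is injective and this image is $R(A,\varphi)$, because that algebra is generated by $V$. If $r>s(A)$, the image is $k[A]$, which is Koszul as well.
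\end{proof}

\subsection{The Numerical Obstruction}
For a positive integer $a$ put $f_a(t)=(1+t)^{-a}-1+at$.

\begin{lemma}\label{lem:obstruction}
Let $X\subset\PP^n$ be the union of $m\ge2$ generic, pairwise disjoint linear spaces of dimensions $d_i$. If its coordinate ring $R$ is Koszul, then there is a real number $t>0$ with
$$n+1\ \ge\ \frac1t+\sum_{i=1}^m\frac{f_{d_i+1}(t)}{t}.$$
\end{lemma}
\begin{proof}
We first show that $R_2=H^0(X,2)$. This can be read off from \cite{HH} for lines and from \cite{CCG} in general, but under our hypothesis an infinitesimal argument in the style of Terracini's lemma is enough. Write $X=\bigcup\PP(U_i)$ with $U_i\subset U=k^{n+1}$, and set $T_i=\Sym^2U_i\subset\Sym^2U$. We must show that the sum of the $T_i$ is direct. Otherwise, after renumbering, there is a non-zero $q\in T_m\cap T$, where $T=T_1+\dots+T_{m-1}$.

By genericity, $\dim(T\cap\Sym^2U')$ is constant for $U'$ near $U_m$. So for each endomorphism $\xi$ of $U$ there is a holomorphic arc $q(\lambda)\in T_m$ with $q(0)=q$ and $(1+\lambda\xi)q(\lambda)\in T$. Differentiation gives $\xi\cdot q\in T+T_m$. Write $q=u_1^2+\dots+u_a^2$ with independent $u_i$. Varying $\xi$, we find $u_1U\subset T+T_m$, which says that every quadric containing $X$ is singular at $[u_1]$. As $R$ is Koszul, $X$ is cut out by quadrics. Thus $X$ is a cone, contradicting the fact that it is disconnected.

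So $H^1(\I_X(2))=0$. For $i\ge2$ we also have $H^i(\I_X(3-i))=H^{i-1}(\O_X(3-i))=0$. Hence $\I_X$ is $3$-regular, and $R_\nu=H^0(X,\nu)$ for all $\nu\ge2$. The Hilbert series of $R$ therefore satisfies
$$H_R(-t)=1-(\dim R_1)\,t+\sum_if_{d_i+1}(t).$$
Since $R$ is Koszul, $1/H_R(-t)$ is the Poincar\'e series of $k$. It has non-negative coefficients, and it is not a polynomial because $R$ is not regular. By Pringsheim's theorem it has a pole at some $t>0$. There $H_R(-t)=0$, and the claim follows from $\dim R_1\le n+1$.
\end{proof}

\section{Proof of Theorem \ref{thm:fiber}}\label{sec:fiber}

Let $R=R'\times_QR''$, and let $\af'\subset R'$ and $\af''\subset R''$ be the kernels of the maps to $Q$. By hypothesis $\af'(1)$ is linear over $R'$ and $\af''(1)$ is linear over $R''$. Moreover $\ker(R\to R')=\af''$ and $\ker(R\to R'')=\af'$.

We show by induction on $h$ that $t_h^R(R')\le h$ and $t^R_h(R'')\le h$. This is clear for $h=0$. If it holds up to $h$, then Lemma \ref{lem:change}(i) gives $t_h^R(\af')\le h+1$ and $t_h^R(\af'')\le h+1$. These two numbers are $t_{h+1}^R(R'')$ and $t^R_{h+1}(R')$. \qed

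\medskip
We will use the theorem in the following geometric form.

\begin{proposition}\label{prp:gluing}
Let $A$ be obtained by gluing $A'$ and $C$, together with their line bundles, along a common closed subscheme $\Gamma$. Suppose that $\Gamma$ is $(r,w)$-linear in $A'$ and $(w+1,w)$-linear in $C$. Then every $(r,w')$-linear subscheme of $A'$, and every $(w+1,w')$-linear subscheme of $C$, is $(r+1,w')$-linear in $A$.
\end{proposition}
\begin{proof}
Choose very general maps $\varphi':V'\to H^0(A',1)$ and $\varphi'':V''\to H^0(C,1)$, where $\dim V'=r$ and $\dim V''=w+1$. Both $R'=R(A',\varphi')$ and $R''=R(C,\varphi'')$ have $Q=k[\Gamma]_w$ as a linear quotient. Since
$$H^0(A,\nu)=H^0(A',\nu)\times_{H^0(\Gamma,\nu)}H^0(C,\nu),$$
we have $R'\times_QR''=R(A,\varphi)$ for a map $\varphi$ defined on the $(r+1)$-dimensional space $V'\times_WV''$. Now apply Theorem \ref{thm:fiber} and Lemma \ref{lem:change}(i).
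\end{proof}

The simplest pairs $\Gamma\subset C$ that can be glued are hyperplane sections.

\begin{lemma}\label{lem:section}
Let $C$ be a non-empty disjoint union of chains and projective spaces with $s(C)\le w+1$. Let $z\in H^0(C,1)$ vanish identically on no irreducible component, and let $\Gamma$ be its zero scheme. Then $\Gamma$ is $(w+1,w)$-linear in $C$. Every irreducible component of $C$ is $(w+1)$-linear in $C$.
\end{lemma}
\begin{proof}
Lift $z$ to $R=k[C]_{w+1}$. As $H^1(\O_C(\nu))=0$ for $\nu\ge0$, we have $R/(z)=k[\Gamma]_w$. Moreover $(z)\cong k[C](-1)$. Finally $k[C]$, and the coordinate ring of each irreducible component, are quotients of $R$ by variables, hence linear.
\end{proof}

\section{Proof of Theorem \ref{thm:lines}}\label{sec:lines}

Set $m_0(n)=\lfloor(3n+7)^2/108\rfloor$. The main task is to show that a line is $(n+1)$-linear in $L_{m_0(n)}$ for $n\ge5$.

\subsection{Curvilinear Schemes}
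We start from finite schemes that embed in the affine line, called curvilinear.

\begin{lemma}\label{lem:curvilinear}
Let $Z$ be curvilinear of length $\ell$, where $\mu\ge2$, $y\ge2$ and $(\mu-1)y<\ell\le\mu y$.
\begin{enumerate}[(i)]
\item Every subscheme $\Gamma\subset Z$ of length $y$ is $(y+\mu-1)$-linear in $Z$.
\item If $\ell=2y-1$, then every subscheme $\Gamma\subset Z$ of length $y-1$ is $(y+1,y)$-linear in $Z$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $Z$ and $\Gamma$ be defined in $k[x]$ by monic polynomials $F$ and $G$. Let $V$ be the span of
$$1,\ x,\ \dots,\ x^{y-1},\quad x^y,\ x^{2y},\ \dots,\ x^{(\mu-1)y},$$
mapped to $k[x]/(F)$ in the obvious way. In case (ii) take $W=V/kG$. Multiplying all roots of $F$ and $G$ by $\lambda\in k$ gives a family as in Lemma \ref{lem:semicontinuity}, in which the pairs $\Gamma\subset Z$ with $\lambda\ne0$ are all isomorphic. So we may assume that $F$ and $G$ are powers of $x$.

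Let $R$ be the resulting algebra. For $1\le i\le y$ let $Q_i=k[Z_i]$, where $Z_i\subset Z$ is defined by $x^i$. Let $\af_c\subset R$ be the ideal of elements of positive degree that are divisible by $x^c$. The kernel of $R\to Q_i$ is $\af_i$, and it has the filtration
$$\af_i\supset\af_{i+1}\supset\dots\supset\af_y\supset\af_{2y}\supset\dots\supset\af_{\mu y}=0.$$
Its factors are $\af_c/\af_{c+1}\cong Q_1(-1)$ for $c<y$, and
$$\af_{ay}/\af_{(a+1)y}\cong Q_{\min(y,\ell-ay)}(-1)\qquad(1\le a<\mu).$$
By Lemma \ref{lem:filtration} all $Q_i$ are linear, which proves (i).

In case (ii), the element $z=x^{y-1}\in V$ satisfies $(z)\cong Q_y(-1)$ and $R/(z)=k[\Gamma]_y$. Hence $k[\Gamma]_y$ is linear.
\end{proof}

\subsection{Chains}
A finite set of reduced points on a union of lines is called \emph{sparse} if no line of the union contains two of them.

\begin{lemma}\label{lem:chains}
Let $X_0$ be the disjoint union of $\mu\ge2$ chains of $y\ge2$ lines each. Then every line of $X_0$, and every sparse set $\Delta\subset X_0$ of at most $y$ points, is $(y+2\mu-1)$-linear in $X_0$.
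\end{lemma}
\begin{proof}
A point lies on at most two of the $\mu y\ge2y$ lines, so $\Delta$ can be enlarged to a sparse set of $y$ points. By Lemma \ref{lem:basic}(ii) we may assume $|\Delta|=y$.

On each line choose one point: the point of $\Delta$ on it if there is one, and a smooth point of $X_0$ otherwise. Take a linear form on the line vanishing only there. After rescaling these forms successively along each chain, they agree at the nodes and define $z\in H^0(X_0,1)$. The zero scheme $Z$ of $z$ contains $\Delta$. It consists of tangent vectors at the nodes belonging to $\Delta$ and of reduced points, so it is curvilinear. Its part $Z_\alpha$ on the $\alpha$-th chain has length $y$.

By Lemma \ref{lem:curvilinear}(i), $\Delta$ and $Z_1,\dots,Z_\mu$ are $(y+\mu-1)$-linear in $Z$. By Lemma \ref{lem:section}, $Z_\alpha$ is $(y+1,y)$-linear in the $\alpha$-th chain. Glue the chains to $Z$ one after another along the $Z_\alpha$. The result is $X_0$, and $\mu$ applications of Proposition \ref{prp:gluing} give the assertion.
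\end{proof}

\subsection{Adding Lines and Embedded Points}
The next lemma allows us to add lines and embedded points simultaneously, at the cost of one variable.

\begin{lemma}\label{lem:block}
Let $\Delta=P\sqcup P'\sqcup E$ be a set of $w$ reduced points with $|P|=|P'|$. Let $B$ be obtained from $\Delta$ by attaching a line at each point of $P$ and a tangent vector at each point of $E$. Then $\Delta$ is $(w+1,w)$-linear in $B$.
\end{lemma}
\begin{proof}
Fix a bijection $p\mapsto p'$ from $P$ to $P'$. Take a basis $e_0$, $e_p$ $(p\in\Delta)$ of $k^{w+1}$, with dual coordinates $z$, $x_p$. We embed $B$ in $\PP^w$ as follows. The point $p\in\Delta$ goes to $[e_p]$. The line at $p\in P$ goes to the line spanned by $e_p$ and $e_0+e_{p'}$. The tangent vector at $p\in E$ points towards $[e_0]$. Let $R=R(B,\varphi)$, where $\varphi$ is restriction of linear forms.

Let $Y\subset B$ be the union of the lines and the reduced points of $E$, and set
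$$z'=z-\sum_{p'\in P'}x_{p'}.$$
The components of $Y$ are linearly independent and span the hyperplane $z'=0$. So $R\to k[Y]$ is surjective, and so is $R\to k[\Delta']$ for every $\Delta'\subset\Delta$. The form $z$ vanishes on $P'$, has a simple zero on each line, and is a non-zero multiple of $\varepsilon$ on each tangent vector. The form $z'$ vanishes on the lines, is non-zero on $P'$, and is a non-zero multiple of $\varepsilon$ on each tangent vector. Therefore
\begin{align*}
(z)&\cong k[Y](-1),& R/(z)&=k[\Delta],\\
(z')&\cong k[P'\sqcup E](-1),& R/(z')&=k[Y].
\end{align*}
Also, the kernel of $k[\Delta]\to k[\Delta']$ is the direct sum of the modules $k[p](-1)$ with $p\in\Delta\setminus\Delta'$. Hence Lemma \ref{lem:filtration} applies to the set consisting of $k[Y]$ and all $k[\Delta']$.
\end{proof}

\subsection{Sundials}
A \emph{forest} is a nodal union of lines whose dual graph has no cycles. For a forest $F$, let $F^+$ be obtained by attaching a tangent vector at every node. Near a node, $F^+$ is the sundial $\Spec k[u,v,\varepsilon]/(uv,u\varepsilon,v\varepsilon,\varepsilon^2)$. The next lemma is an intrinsic form of the degeneration in \cite{HH}.

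\begin{lemma}\label{lem:sundial}
Let $F$ be a forest of $m$ lines. If some line of $F$ is $r$-linear in $F^+$, then a line is $r$-linear in $L_m$.
\end{lemma}
\begin{proof}
View $L_m$ as the normalization of $F$. Let $N$ be the set of nodes, and let $p_v,p_v'$ be the preimages of $v\in N$. Trivialize $\O_F(1)$ at each node. For $\lambda\in k$ and $\nu\ge1$ set
$$S^\lambda_\nu=\big\{(f,a)\in H^0(L_m,\nu)\times k^N:\ f(p'_v)-f(p_v)=\lambda a_v\ \text{ for all }v\big\},$$
with the multiplication
$$(f,a)(g,b)=\Big(fg,\ \big(f(p_v)b_v+g(p_v)a_v+\lambda a_vb_v\big)_v\Big).$$
Since $F$ is a forest, the functionals $f(p_v')-f(p_v)$ are linearly independent. So the spaces $S^\lambda_\nu$ form a vector bundle over the $\lambda$-line. Compatibly with multiplication and with restriction to each line, we have $S^0_\nu=H^0(F^+,\nu)$, and $S^\lambda_\nu=H^0(L_m,\nu)$ for $\lambda\ne0$. Extend the given map $V\to S^0_1$ to a family of maps $V\to S_1^\lambda$, and apply Lemma \ref{lem:semicontinuity}.
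\end{proof}

It will be enough to treat the largest number of lines:

\begin{lemma}\label{lem:remove}
If $m\ge2$ and a line is $r$-linear in $L_m$, then a line is $r$-linear in $L_{m-1}$.
\end{lemma}
\begin{proof}
By symmetry and Lemma \ref{lem:basic}(i), there is a $\varphi$ for which two lines $\ell,\ell'$ have linear coordinate rings over $R=R(L_m,\varphi)$. Removing $\ell'$ gives a surjection $R\to R'=R(L_{m-1},\varphi|_{L_{m-1}})$ with kernel $k[\ell']_{\ge2}$. The module $k[\ell']_{\ge2}(2)$ is linear over the polynomial ring $k[\ell']$, hence over $R$. So $t_q^R(R')\le q+1$ for all $q$, and $k[\ell]$ is linear over $R'$ by Lemma \ref{lem:change}(ii).
\end{proof}

\subsection{Colorings}
Let $X_0$ be as in Lemma \ref{lem:chains}, and choose $j$ smooth points of $X_0$, called \emph{feet}. A \emph{$q$-coloring} assigns one color from $\{1,\dots,q\}$ to each node of $X_0$, and a first and a second color to each foot, subject to two conditions:
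\begin{enumerate}[(a)]
\item the colors that occur on any one line of $X_0$ are all distinct;
\item each color has \emph{load} at most $y$, where a use as the second color of a foot contributes $2$ to the load, and any other use contributes $1$.
\end{enumerate}

\begin{proposition}\label{prp:coloring}
If a $q$-coloring exists, then a line is $(y+2\mu+q-1)$-linear in $L_{\mu y+j}$.
\end{proposition}
\begin{proof}
Fix a color $b$. Let $E_b$ consist of the nodes of color $b$ and the feet of first color $b$. Let $P_b$ consist of the feet of second color $b$. By (a) these sets are disjoint and their union is sparse. By (b) we have $|E_b|+2|P_b|\le y$.

The set $E_b\cup P_b$ meets at most $2|E_b|+|P_b|$ lines, and $\mu y\ge2|E_b|+4|P_b|$. So we can choose a set $P'_b$ of $|P_b|$ smooth points such that $\Delta_b=P_b\sqcup P'_b\sqcup E_b$ is still sparse. By Lemma \ref{lem:chains}, the sets $\Delta_1,\dots,\Delta_q$ and the lines of $X_0$ are $(y+2\mu-1)$-linear in $X_0$.

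For $b=1,\dots,q$ in turn, glue the scheme $B$ of Lemma \ref{lem:block} along $\Delta_b$. By Proposition \ref{prp:gluing}, each step adds one variable and preserves the linearity of all these subschemes. In the end one line has been attached at each foot, and one tangent vector at each foot and at each node of $X_0$. The result is therefore $F^+$ for a forest $F$ of $\mu y+j$ lines, and Lemma \ref{lem:sundial} applies.
\end{proof}

\begin{lemma}\label{lem:large}
For $n\ge14$, a line is $(n+1)$-linear in $L_{m_0(n)}$.
\end{lemma}
\begin{proof}
For $n\ge15$ put $y=\lfloor(n+2)/2\rfloor$ and $c=n+2-y\in\{y,y+1\}$. For $n=14$ put $y=7$ and $c=9$. In both cases $c\ge9$, and
$$(3n+7)^2=12c(3y+1)+(3c-3y-1)^2.$$
For $n\ge15$ the last square is $1$ or $4$, so $m_0(n)=\lfloor c(3y+1)/9\rfloor$. This also holds for $n=14$, where both sides equal $22$. Write $c=3\mu+\rho$ with $\rho\in\{0,1,2\}$, and set
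$$j=\left\lfloor\frac{c+3\rho y}{9}\right\rfloor,\qquad q=\mu+\rho.$$
Then $\mu\ge3$, $j\ge1$, $m_0(n)=\mu y+j$ and $y+2\mu+q-1=n+1$. By Proposition \ref{prp:coloring} it suffices to find a $q$-coloring with $j$ feet.

We record three estimates. First, $3j\le\mu+\rho y+\rho/3$ gives $3j\le\mu+\rho y$, that is,
\begin{equation}\label{eq:capacity}
\mu(y-1)+3j\le qy.
\end{equation}
Second, if $\rho\le1$ then $j\le(4y+2)/9\le y/2$. Third, $j\le y-3$ in all cases. For $\rho\le1$ this follows from $y\ge7$. For $\rho=2$ we have $11\le c\le y+1$, so $j\le(7y+1)/9<y-2$.

Place one foot on each of the first $j$ lines of the first chain, and give all feet the first color $1$. If $\rho\le1$, give them all the second color $2$. If $\rho=2$, divide them as evenly as possible between the second colors $2$ and $3$. At least two colors are still unused, except when $c=9$; in that case $j=1$ and one color is unused. Color the first $j$ nodes of the first chain alternately with two unused colors, or with one if $j=1$. So far (a) and (b) hold, and the total load is $4j$.

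There remain $T=\mu(y-1)-j\ge2y$ nodes. By \eqref{eq:capacity} the remaining capacity $qy-4j$ is at least $T$. Hence we can choose a multiset of $T$ colors that keeps every load at most $y$. No color occurs in it more than $y\le T/2$ times. Such a multiset can be arranged in a circle with no two neighbors equal, for instance by Dirac's theorem on Hamiltonian cycles, applied to the complete multipartite graph. Start at an entry different from the color of the $j$-th node, and assign the entries in order to the remaining nodes, chain after chain. This is a $q$-coloring.
\end{proof}

\subsection{Small Dimensions}

\begin{lemma}\label{lem:small}
For $5\le n\le13$, a line is $(n+1)$-linear in $L_{m_0(n)}$.
\end{lemma}
\begin{proof}
For $n\ne6,7$ we apply Proposition \ref{prp:coloring} with $\mu=2$ and the following data. The last column lists the colors of the nodes along the two chains.
$$\begin{array}{c|c|ccc|l}
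n&m_0(n)&y&j&q&\text{nodes}\\ \hline
5&4&2&0&1&1,\ \ 1\\
8,\dots,11&2n-8&n-4&0&2&1212\dots,\ \ 2121\dots\\
12&17&7&3&3&121212,\ \ 121213\\
13&19&8&3&3&1212121,\ \ 1213121
\end{array}$$
For $n=12,13$ we put the feet on three end lines whose node has color $1$ or $2$. The first color of such a foot is the other one of $1,2$, and its second color is $3$. The loads are $7,7,7$ for $n=12$ and $8,8,7$ for $n=13$.

Let $n=6$, so that $m_0(n)=5$. Let $Z$ consist of five reduced points. By Lemma \ref{lem:curvilinear}(ii) with $y=3$, any two of them form a $(4,3)$-linear subscheme. By Lemmas \ref{lem:curvilinear}(i) and \ref{lem:basic}(ii), each point is $4$-linear. Using Lemma \ref{lem:section} and Proposition \ref{prp:gluing}, glue a copy of $L_2$ along each of two disjoint pairs of points, and then a line along the fifth point. We obtain $L_5$ with a $7$-linear line.

Let $n=7$, so that $m_0(n)=7$. Let $Z$ be the disjoint union of two tangent vectors $T_1,T_2$, supported at $v_1,v_2$, and three points $p_1,p_2,p_3$. By Lemma \ref{lem:curvilinear} with $y=4$, the subschemes $\Gamma_i=T_i\sqcup p_i$ for $i=1,2$ are $(5,4)$-linear in $Z$, and $\Delta=\{v_1,v_2,p_1,p_3\}$ is $5$-linear.

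Let $C$ be the disjoint union of a chain of two lines and a line, so that $s(C)=5$. A general section of $\O_C(1)$ vanishing at the node has zero scheme isomorphic to $\Gamma_i$, and this subscheme is $(5,4)$-linear in $C$ by Lemma \ref{lem:section}. Glue one copy of $C$ along $\Gamma_1$ and another along $\Gamma_2$. Then glue the scheme of Lemma \ref{lem:block} along $\Delta$, with $P=\{p_3\}$, $P'=\{p_1\}$ and $E=\{v_1,v_2\}$. The result is $F^+$, where $F$ is the disjoint union of two chains of two lines and three further lines. By Proposition \ref{prp:gluing} it contains an $8$-linear line, and Lemma \ref{lem:sundial} applies.
\end{proof}

\subsection{Finishing the Proof of Theorem \ref{thm:lines}}
Suppose that $m\le m_0(n)$. If $n\ge5$, then a line is $(n+1)$-linear in $L_m$ by Lemmas \ref{lem:large}, \ref{lem:small} and \ref{lem:remove}. So the coordinate ring is Koszul by Lemma \ref{lem:basic}(iii). We have $m_0(3)=2$ and $m_0(4)=3$, and for $m\le2$ the ring is defined by quadratic monomials. Three generic lines in $\PP^4$ have a common transversal, which lies on every quadric containing them, so their ring is not Koszul.

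For completeness we derive the necessary condition in the stated form. Suppose that $m\ge2$ and that the ring is Koszul. Take $t$ as in Lemma \ref{lem:obstruction} and put $y=1+1/t>1$. Since $f_2(t)/t=(3y-1)/y^2$, we get
$$m\le\frac{(n+2-y)\,y^2}{3y-1}.$$
With $\delta=3n+5-6y$, this inequality reads
$$g:=108m-(3n+7)^2\ \le\ 4-\delta^2+\frac{4(\delta+2)}{3y-1}.$$
Assume that $g>0$. Then $\delta>-2$, and $3y-1>2$ gives $0<8+2\delta-\delta^2$, that is, $\delta<4$. As $n\ge3$, it follows that $6y>10$ and $3y-1>4$. Hence $g<6+\delta-\delta^2<7$. But $(3n+7)^2$ is congruent to $1$ or $4$ modulo $12$, so $g$ is congruent to $11$ or $8$. This contradiction shows that $m\le m_0(n)$. \qed

\section{Proof of Theorem \ref{thm:spaces}}\label{sec:spaces}

Fix an integer $u\ge1$ and put $y=u+d$. In this section $A$ is a disjoint union of projective spaces of dimension at most $d$, and $D(A)=\dim H^0(A,2)$. A \emph{batch} is a possibly empty union $Y$ of components of $A$ with $s(Y)\le y$.

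To \emph{cut} a non-empty batch $Y$ means to replace each of its components by a hyperplane in it, so that points disappear. Let $\Gamma$ be the union of these hyperplanes, and let $A'$ be the resulting scheme. Then $\Gamma$ is a batch of $A'$ with $s(\Gamma)\le y-1$, the scheme $A$ is obtained by gluing $A'$ and $Y$ along $\Gamma$, and
$$D(A')=D(A)-s(Y).$$
By Lemma \ref{lem:section}, $\Gamma$ is $(y,y-1)$-linear in $Y$. Trivially $Y$ is $(y,y)$-linear in itself. So Lemma \ref{lem:basic}(ii) and Proposition \ref{prp:gluing} give:
\begin{itemize}
\item[$(*)$] If $\Gamma$ is $(r-1,y)$-linear in $A'$, then $Y$ and all $(r-1,y)$-linear subschemes of $A'$ are $(r,y)$-linear in $A$.
\end{itemize}

\begin{lemma}\label{lem:two}
Suppose that $A$ is the disjoint union of two batches $Y_1,Y_2$, and set $h=(\dim Y_1+1)+(\dim Y_2+1)$, where $\dim\emptyset=-1$. Then $Y_1$ and $Y_2$ are $(r,y)$-linear in $A$ for all $r\ge y+h$.
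\end{lemma}
\begin{proof}
We use induction on $h$. If $h=0$, then $A$ is empty, and $k[\emptyset]_y$ is a quotient of $k[\emptyset]_r$ by variables. For $h>0$ it suffices by symmetry to treat $Y_1$. Cut $Y_2$ if it is non-empty, and cut $Y_1$ otherwise. This lowers $h$ by one, and $(*)$ gives the claim.
\end{proof}

\begin{lemma}\label{lem:batch}
Every batch $Y$ of $A$ is $(r,y)$-linear in $A$ for all
$$r\ge y+2d+2+\lfloor D(A)/u\rfloor.$$
\end{lemma}
\begin{proof}
We use induction on $D(A)$. If $A\setminus Y$ is a batch, Lemma \ref{lem:two} applies. Otherwise let $Y'$ be a maximal batch contained in $A\setminus Y$. Some component of $A\setminus Y$ cannot be added to it, so $s(Y')\ge y-d=u$. Cutting $Y'$ therefore lowers $\lfloor D(A)/u\rfloor$ by at least one. By induction both $Y$ and $\Gamma$ are $(r-1,y)$-linear in $A'$, and $(*)$ gives the claim.
\end{proof}

To prove (i), let $A$ have components of dimensions $d_1,\dots,d_m$, and take $u=\lceil\sqrt D\rceil$. Then
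$$u+D/u=2\sqrt D+(u-\sqrt D)^2/u<2\sqrt D+1,$$
so $u+\lfloor D/u\rfloor\le\lceil2\sqrt D\rceil$. The hypothesis on $n$ gives
$$n+1\ge\lceil2\sqrt D\rceil+3d+2\ge y+2d+2+\lfloor D/u\rfloor.$$
Now (i) follows from Lemmas \ref{lem:batch} and \ref{lem:basic}(iii).

For (ii) we use the inequality
$$f_a(t)\ \ge\ \binom{a+1}{2}\frac{t^2}{1+(a+1)t/2}\qquad(t\ge0).$$
With $b=(a-1)/2$ it is equivalent to $(1-bt)(1+t)^a\le1+(b+1)t$. The two sides of the latter agree at $t=0$, and the derivative of the left side is $(b+1)(1+t)^{2b}(1-2bt)\le b+1$. This proves the inequality.

Finally take $t$ as in Lemma \ref{lem:obstruction}, and put $x=1/t$ and $\kappa=(d+2)/2$. Then
$$n+1\ \ge\ x+\frac{D}{x+\kappa}\ \ge\ 2\sqrt D-\kappa,$$
which is (ii). \qed

\end{document}
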